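\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bg}{\bar g}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\setlist{itemsep=0.1em,topsep=0.2em,parsep=0.1em}

\title{Decentralized Coloring Below the Greedy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the decentralized coloring algorithm of Bhartia et al., a random vertex that
has a neighbor of its own color takes a random new color, until no such vertex
is left. Bertschinger et al.\ determined its worst-case running time with
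$\Delta+1$ colors. We show that the same algorithm succeeds with fewer. If every
neighborhood spans at most $\binom{\Delta}{2}-\zeta\Delta$ edges and $\zeta$
exceeds an absolute constant, then $\Delta-\Omega(\zeta)$ colors suffice, and
each vertex is recolored $O(\log(\Delta/\zeta))$ times in expectation. Both the
number of colors saved and the running time are optimal up to constant factors.
In particular, triangle-free graphs of large degree are colored with
$(1-\Omega(1))\Delta$ colors in $O(n)$ steps. The algorithm also attains Brooks'
bound: it $\Delta$-colors every $K_{\Delta+1}$-free graph with $\Delta\ge3$ in
$n\cdot\mathrm{poly}(\Delta,\log n)$ expected steps.
\end{abstract}

\section{Introduction}

Greedy coloring may need $\Delta+1$ colors on a graph $G=(V,E)$ with $n$ vertices
and maximum degree $\Delta$, and two classical results say when one can do
better. By Brooks' theorem~\cite{brooks}, $\Delta$ colors suffice if
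$\Delta\ge3$ and $G$ contains no $K_{\Delta+1}$. More can be saved if
neighborhoods are far from complete. Call a graph of maximum degree at most
$\Delta$ \emph{$\zeta$-sparse} if every neighborhood spans at most
$\binom{\Delta}{2}-\zeta\Delta$ edges. Molloy and Reed~\cite{mr97,mr02} showed
that such graphs have chromatic number at most $\Delta+1-\zeta/e^6$ when $\Delta$
is large and $\zeta\ge\log^4\Delta$; see~\cite{hjk} for better constants.

The algorithms behind these results inspect the colors of neighbors and work in
coordinated phases. We ask whether the savings survive in the \emph{conflict
detection} model, in which a vertex only learns whether it is
\emph{conflicted}, that is, whether some neighbor has its color. The simplest
algorithm in this model was proposed by Bhartia et al.~\cite{bhartia} for
assigning wireless channels. We state it for a palette of arbitrary size.

\begin{tcolorbox}[colback=black!10!white,title=\textsc{Decentralized Coloring with $q$ Colors}]
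\begin{enumerate}
\item Give every vertex an independent, uniformly random color from $\{1,\dots,q\}$.
\item While there are conflicted vertices, pick one of them uniformly at random
and give it a uniformly random color from $\{1,\dots,q\}$.
\end{enumerate}
\end{tcolorbox}

For $q=\Delta+1$, Bhartia et al.\ bounded the expected number of steps by
$O(n\Delta)$. Chakrabarty and de Supinski~\cite{cds} conjectured the optimal
bound $O(n\log\Delta)$, and Bertschinger, Lengler, Martinsson, Meier, Steger,
Truji\'c and Welzl~\cite{blm} proved it. Other fast algorithms in this
model~\cite{motskin,checco} also use at least $\Delta+1$ colors. For smaller
palettes, the general bounds we are aware of are exponential in
$n$~\cite{duffy,checco}, although it is remarked in~\cite{blm} that
$(1-\eps)\Delta$ colors are enough on complete bipartite graphs. Our main result
is that the algorithm achieves the Molloy--Reed bound up to the constant.

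\begin{theorem}\label{thm:main}
There is an absolute constant $\eps>0$ with the following property. Let $G$ be
$\zeta$-sparse and let $\Delta+1-\eps\zeta\le q\le\Delta$. Then the algorithm
finds a proper $q$-coloring, and every vertex is recolored
$O(\log(\Delta/\zeta))$ times in expectation. From an arbitrary initial
coloring, every vertex is recolored $O(\log\Delta)$ times in expectation.
\end{theorem}

For example, triangle-free graphs are $\frac{\Delta-1}{2}$-sparse, so for large
$\Delta$ they receive $(1-\Omega(1))\Delta$ colors in $O(n)$ steps. Applied to
line graphs, the theorem colors the edges of a graph of large maximum degree $D$
with $(2-\Omega(1))D$ colors, using $O(1)$ expected recolorings per edge. The
constant $\eps$ is small, and we obtain no new bound on the chromatic number.
The point is that no coordination, memory or knowledge of the neighbors' colors
is needed.

Theorem~\ref{thm:main} is empty for $\zeta<1/\eps$. Our second result shows that
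the algorithm still saves one color whenever Brooks' theorem does.

\begin{theorem}\label{thm:brooks}
Let $G$ have maximum degree $\Delta\ge3$ and contain no $K_{\Delta+1}$. From any
initial coloring, the algorithm with $q=\Delta$ finds a proper coloring in
$O(n\Delta^8\log^3n)$ expected steps.
\end{theorem}

We do not expect these exponents to be tight. The closest earlier statement is
due to Chalupa~\cite{chalupa}, who gives an $O(\Delta n^4|E|)$ time bound for
$\Delta$-coloring by a centralized local search that always makes a best
available move.

Theorem~\ref{thm:main}, on the other hand, is optimal in both respects. For
$\zeta\le\Delta/100$, disjoint cliques of order $\Delta+1-\lceil2\zeta\rceil$ are
$\zeta$-sparse, and the coupon collector argument of~\cite{cds,blm} shows that
they need $\Omega(n\log(\Delta/\zeta))$ steps. Moreover, trying to save
$320\zeta$ colors can take $e^{\Omega(\zeta)}$ steps, even on graphs that have
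colorings with about $\Delta/2$ colors.

\begin{theorem}\label{thm:lower}
Let $r\ge1$, and let $G$ be the complement of an $r$-regular bipartite graph on
$n\ge160r$ vertices, so that $\Delta=n-1-r$. Then $G$ is $(r/4)$-sparse and has
chromatic number $n/2$. For $n/2\le q\le n-80r$, the algorithm needs
$\Omega(e^{(n-q)/20})$ steps in expectation.
\end{theorem}

The proofs in~\cite{bhartia,cds,blm} use that, with $\Delta+1$ colors, every step
lowers the expected number of monochromatic edges. With fewer colors a vertex may
have no free color at all, and for $q<\Delta$ conflicts can multiply. As in the
work of Molloy and Reed, the remedy is that colors get repeated within
neighborhoods. Here, however, repetitions are destroyed as well as created, and
we must rule out that conflicts keep arriving just where there are none. We do
so by combining a drift estimate with a maximum principle and an induction on
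the time horizon.

Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:brooks}
proves Theorem~\ref{thm:brooks} by an entropy argument, and
Section~\ref{sec:lower} gives the lower bound.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It is convenient to work in continuous time. Every vertex has an independent
Poisson clock of rate one, and every ring carries an independent uniform color.
A vertex adopts that color if it is conflicted when its clock rings. This counts
as a recoloring even if the color stays the same. The sequence of recolorings is
then distributed as in the algorithm. Let $\sigma_t$ be the coloring at time $t$.
For a function $X$ of the coloring, its \emph{drift} $LX$ is its expected rate of
change, so that $\E X(\sigma_T)-\E X(\sigma_0)=\E\int_0^TLX(\sigma_t)\,dt$. The
letter $C$ denotes absolute constants that may change from line to line. They
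never depend on $\eps$, which is chosen last.

Given a coloring and a vertex $v$, let
\begin{itemize}
\item $a(v)$ be $1$ if $v$ is conflicted and $0$ otherwise;
\item $d(v)$ be the number of monochromatic edges at $v$, and $b(v):=d(v)-a(v)$;
\item $s(v)$ be $\deg(v)$ minus the number of distinct colors on $N(v)$;
\item $g(v)$ be $\Delta$ minus the number of distinct colors on the
\emph{unconflicted} neighbors of $v$, and $\bg(v):=g(v)/\Delta$.
\end{itemize}
We treat these as vectors indexed by $V$. Products and inequalities of vectors
are entrywise, and scalars stand for constant vectors. Let $P$ be the adjacency
matrix divided by $\Delta$, and put $h:=Pa$. Thus $v$ has $\Delta h(v)$
conflicted neighbors, and they pick any given color at total rate
$\frac{\Delta}{q}h(v)$. From the definitions,
\begin{equation}\label{eq:g}
\max\{\Delta-\deg+s,\ \Delta h\}\le g\le\Delta-\deg+s+\Delta h .
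\end{equation}
Finally, put $\gamma:=(\Delta+1-q)/q$. As $\zeta\le\Delta/2$, the assumptions of
the theorem give
\[
1/\Delta\le\gamma\le2\eps\zeta/\Delta\le\eps
\qquad\text{and}\qquad 1\le\Delta/q\le1+\gamma\le2 .
\]

\begin{claim}\label{cl:drifts}
For every $q\le\Delta$ and all vertices $v,x$ we have
\begin{align}
Ld&=-2d+\tfrac{\deg}{q}\,a+\tfrac{\Delta}{q}\,h,\label{eq:Ld}\\
Lb&\ge a\,(s+\Delta h-1)/q-3b,\label{eq:Lb}\\
L\big(a(x)g(v)\big)&\ge(1-a(x))\,h(x)\,(g(v)-2)-4a(x)g(v).\label{eq:Lag}
\end{align}
\end{claim}
\begin{proof}
The indicator that an edge $vw$ is monochromatic has drift $(a(v)+a(w))/q$ minus
twice itself. Summing over $w$ gives \eqref{eq:Ld}.

For \eqref{eq:Lb} we may assume $a(v)=1$. Recoloring $v$ contributes
$s(v)/q-b(v)$. Each of the $\Delta h(v)-d(v)$ conflicted neighbors of another
color raises $b(v)$ by one at rate $1/q$. Neighbors of the same color lower
$b(v)$ only if $d(v)\ge2$, and then at total rate
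$d(v)(1-1/q)\le2b(v)-d(v)/q$.

A recoloring involves two colors, so it lowers $g(v)$ by at most $2$. If
$a(x)=0$, then $x$ becomes conflicted at rate at least $h(x)$, which gives the
first term of \eqref{eq:Lag}. Now let $a(x)=1$. A conflicted vertex becomes
unconflicted at rate at most $2$, since either it or its only neighbor of the
same color must be recolored. The decrease of $g(v)$ in a step is at most the
number of neighbors of $v$ that become unconflicted. Hence the drift is at least
$-2g(v)-2\Delta h(v)\ge-4g(v)$.
\end{proof}

Taking $x=v$ in \eqref{eq:Lag}, or summing over $x\in N(v)$ and using
$P(ah)\le h\le1$, yields
\begin{equation}\label{eq:transfer}
L(a\bg)\ge h\bg-5a\bg-2h/\Delta,\qquad
L(h\bg)\ge(Ph)\bg-5h\bg-2Ph/\Delta .
\end{equation}
In the spirit of~\cite{blm}, we add correction terms to the number of
monochromatic edges, but we keep a separate potential at every vertex:
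\[
\Phi:=d-\frac b3-\frac{a\bg}{30},\qquad\text{so that}\qquad \frac d2\le\Phi\le d .
\]
By \eqref{eq:g}--\eqref{eq:Lb} we have
$L(d-b/3)\le-b-2a+\frac{\Delta}{q}(a+h)-\frac{a\bg}{3}+\frac{a}{3q}$. Together
with \eqref{eq:transfer} this gives
\begin{equation}\label{eq:Phi}
L\Phi\le(h-a)+\gamma(a+h)-\frac{b+a\bg+h\bg}{30}.
\end{equation}
The first term only moves conflicts around. The second is the price of the small
palette. The third is a gain wherever a neighborhood contains conflicts or
repeated colors.

We now integrate \eqref{eq:Phi}. The \emph{density} of a random coloring is the
largest entry of $\E\,Pd$. Let $\sigma_0$ have any distribution of density at
most $\rho$, fix a horizon $T$, and abbreviate $\int_0^T\dots dt$ by $\int$.
Define
\begin{gather*}
f:=\E\!\int a,\qquad F:=Pf=\E\!\int h,\qquad \Theta:=\max_vF(v),\qquad u:=\Theta-F,\\
\omega:=\rho+2\gamma\Theta,\qquad D:=\E\,d(\sigma_T)+\E\!\int(b+a\bg+h\bg).
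\end{gather*}
So $f(v)$ is the expected number of recolorings of $v$ up to time $T$. Note that
$\E\int h^2\le D$ by \eqref{eq:g}, and that $\Theta/\Delta\le\omega$. From
\eqref{eq:Phi} we get
\begin{equation}\label{eq:D}
D\le30\big(\E\,d(\sigma_0)+F-f+\gamma(f+F)\big),
\qquad PD\le30\,(\omega+PF-F).
\end{equation}
The next claim is our maximum principle. Near the most active neighborhood, $F$
is almost constant and the gain $D$ is small.

\begin{claim}\label{cl:max}
\begin{enumerate}[(i)]
\item If $S$ is an independent uniform time in $[0,T]$, then $\sigma_S$ has
density at most $C(\Theta+\rho)/T$.
\item If $\Theta>2\omega$, then some vertex $v$ satisfies
$(u+Pu+D+PD+P^2D)(v)\le C\omega$.
\end{enumerate}
\end{claim}
\begin{proof}
Part (i) holds because $\E\int Pd\le F+PD\le\Theta+30(\omega+\Theta)$. For (ii),
let $F(z)=\Theta$. By \eqref{eq:D} we have $F-PF\le\omega$, and hence
$P^ju(z)\le\Theta-P^jF(z)\le j\omega$ for all $j$. Also $PD\le30(\omega+u)$.
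Therefore $P(u+Pu+D+PD+P^2D)(z)\le C\omega$. Since
$PF(z)\ge\Theta-\omega>\Theta/2$, the vertex $z$ has at least $\Delta/2$
neighbors, and one of them is as required.
\end{proof}

This already handles the first phase of the process, in which conflicts are so
frequent that they destroy each other.

\begin{claim}\label{cl:halve}
There is an absolute constant $B$ such that the following holds for small enough
$\eps$. If $\zeta/\Delta\le\rho\le3$ and $T=B/\rho$, then $\Theta\le C\sqrt B$,
and $\sigma_S$ has density at most $\rho/2$.
\end{claim}
\begin{proof}
Suppose $\Theta>2\omega$ and take $v$ from Claim~\ref{cl:max}. By Cauchy--Schwarz,
$F(v)^2\le TD(v)$. So in any case $\Theta\le C\omega+C\sqrt{T\omega}$, which
implies $\Theta\le C(\rho+\sqrt{T\rho}+\gamma T)$. For $B\ge1$ and
$\eps\le1/(2B)$ we have $\gamma T\le1$, and thus $\Theta\le C\sqrt B$. By
Claim~\ref{cl:max}(i) the new density is at most $C\rho/\sqrt B$. Now take $B$
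large.
\end{proof}

Below density $\zeta/\Delta$ we have to use sparsity. Call the process
\emph{$(\tau,A)$-tame} if, for every initial distribution of density $\rho$,
\[
\E\int_0^\tau h\,dt\le\frac1{16}+A\rho .
\]
Our aim is to prove this for $A=O(\Delta/\zeta)$ and all $\tau$. Tameness says
that a vertex has a good chance of being left alone for time $\tau$. Hence a
newly repeated color in $N(v)$ has a good chance to last. If many of them last,
then $g(v)$ is large and \eqref{eq:Phi} provides a gain. This will improve the
tameness we started from.

We first put tameness into a more local form. Let $3\gamma\le\beta\le1/3$ and
\[
R:=\big((1+\beta)I-P\big)^{-1}=\sum_{j\ge0}(1+\beta)^{-j-1}P^j,\qquad \Psi:=RPd .
\]
The row sums of $R$ are at most $1/\beta$, and $RP=(1+\beta)R-I$. For a finite
measure $\pi$ on colorings we write $|\pi|$ for its mass, $\pi(X)$ for the
integral of $X$, and $\E_\pi$ for the expectation when $\sigma_0$ has the
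(unnormalized) law $\pi$.

\begin{claim}\label{cl:psi}
\begin{enumerate}[(i)]
\item A recoloring that creates $j$ monochromatic edges raises each entry of
$\Psi$ by at most $2j/(\beta\Delta)$.
\item For fixed $\sigma_0$ we have $\E\int_0^1h\,dt\le2\Psi(\sigma_0)$, and
$\E\,\Psi(\sigma_t)\le2\Psi(\sigma_0)$ for $t\le1$.
\item If the process is $(\tau,A)$-tame, then for every $\pi$ and every vertex $x$,
\[
\E_\pi\int_0^\tau h(x)\,dt\le\frac{|\pi|}{16}+\pi(\Psi(x))+2\beta A\max_z\pi(\Psi(z)).
\]
\end{enumerate}
\end{claim}
\begin{proof}
The entries of $RP$ are at most $1/(\beta\Delta)$, which gives (i). By
\eqref{eq:Ld},
\begin{equation}\label{eq:apriori}
Ld\le(\gamma-1)d+(1+\gamma)Pd .
\end{equation}
Hence $L\Psi\le(2\gamma+\beta+\gamma\beta)\Psi-Pd\le2\beta\Psi-Pd$. So each entry
of $e^{-2\beta t}\Psi(\sigma_t)+\int_0^te^{-2\beta t'}Pd(\sigma_{t'})\,dt'$ is a
supermartingale, and (ii) follows as $e^{2\beta}\le2$. For (iii), let $S$ be an
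independent exponential time of rate $2\beta$. The same supermartingale gives
$\E_\pi\int_0^Sh\,dt\le\pi(\Psi)$ and $\E_\pi Pd(\sigma_S)\le2\beta\,\pi(\Psi)$.
Apply tameness to the interval $[S,S+\tau]$.
\end{proof}

The following claim is the heart of the proof. It replaces the additive term
$1/16$ by an arbitrarily small one, at the cost of a constant factor in $A$.

\begin{claim}\label{cl:key}
There is an absolute constant $C_1\ge2$ with the following property. Let
$\zeta\ge4$, $1\le\lambda\le\zeta/2$ and $\Delta/\lambda\le A\le1/(C_1\gamma)$,
and suppose that the process is $(\tau,A)$-tame. Then for every positive integer
$k$ and the horizon $T=k\tau$,
\[
\Theta\le C_1\big(k\lambda/\zeta+A\rho\big).
\]
\end{claim}
\begin{proof}
We show that there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{eq:goal}
\Theta\le C_0\big(k\lambda/\zeta+\omega/\beta+\beta A\Theta\big)
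\qquad\text{whenever }3\gamma\le\beta\le1/(3A).
\end{equation}
The claim then follows with $C_1:=32C_0^2$ by taking $\beta:=1/(4C_0A)$ and
moving the terms containing $\Theta$ to the left.

We may assume $\Theta>2\omega$. Fix the vertex $v$ of Claim~\ref{cl:max}(ii). If
$\deg(v)<\Delta-\lambda$, then $g(v)>\lambda$ at all times. In that case
$\Theta\le u(v)+AD(v)\le CA\omega$ and we are done. So assume
$\deg(v)\ge\Delta-\lambda\ge3\Delta/4$.

\medskip\noindent\emph{Step 1: choosing pairs.}
For $x\in N(v)$, let $\ell(x)$ be the number of vertices in $N(v)\setminus\{x\}$
that are not adjacent to $x$. By sparsity,
$\sum_x\ell(x)\ge2(\zeta-\lambda)\Delta\ge\zeta\Delta$. Let
$X:=\{x\in N(v):\ell(x)\ge\zeta/4\}$ and $Y:=N(v)\setminus X$. We choose a set
$\cQ$ of ordered pairs $(x,y)$ of distinct non-adjacent vertices of $N(v)$, and
sets $W(x)\subseteq N(x)$, as follows.
\begin{itemize}
\item If $|X|\ge\Delta/4$, then $\cQ$ consists of exactly $\lceil\zeta/4\rceil$
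pairs $(x,y)$ for each $x\in X$, and $W(x):=N(x)$.
\item Otherwise $|Y|\ge\Delta/2$. Then $\cQ$ consists of all such pairs, and
$W(x):=N(x)\cap N(v)$.
\end{itemize}
In both cases $|\cQ|\ge\zeta\Delta/16$. Put
$r(x):=\frac1\Delta\sum_{w\in W(x)}a(w)\le h(x)$, and write $\avg{\cdot}$ for the
average over $(x,y)\in\cQ$. For every vector $\xi\ge0$,
\begin{gather}
\avg{\xi(x)+\xi(y)}\le32A\,P\xi(v),\label{eq:Q1}\\
\Big\langle\frac1\Delta\sum_{w\in W(x)}\xi(w)\Big\rangle\le4(P\xi+P^2\xi)(v),
\qquad\avg{r(x)^2}\le h(v)^2+4P(h^2)(v).\label{eq:Q2}
\end{gather}
Indeed, \eqref{eq:Q1} holds because a vertex occurs at most $\Delta$ times in
each coordinate and $\Delta/\zeta\le A$. For \eqref{eq:Q2}, note that $x$ is
uniform on $X$ in the first case and $W(x)\subseteq N(v)$ in the second. We also
have
\begin{equation}\label{eq:Q3}
\Big\langle\E\!\int r(x)\Big\rangle\ge\Theta/8-C\omega .
\end{equation}
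In the first case the left side is the average of $F$ over $X$, which is at least
$\Theta-4Pu(v)$. In the second case, a vertex $w\in Y$ fails to lie in $W(x)$ for
at most $(\zeta/4+1)\Delta\le|\cQ|/2$ pairs. So the left side is at least
$\frac1{2\Delta}\sum_{w\in Y}f(w)$. Integrating \eqref{eq:Ld} gives
$2f\ge F-2D$, so this is at least $\Theta/8-Pu(v)-PD(v)$.

\medskip\noindent\emph{Step 2: there are many trials.}
In every coloring, select by a fixed rule one representative of each color that
occurs on the unconflicted neighbors of $v$. Call $y$ \emph{eligible for $x$} if
it is such a representative, and its color differs from that of $x$ and occurs at
most once on $N(x)$. At most $g(v)+g(x)+1$ neighbors of $v$ are not eligible
for $x$.

A \emph{trial} for $(x,y)\in\cQ$ is a recoloring at a time $t\le T$ in which some
$w\in W(x)$ takes the color of $x$, provided that just before time $t$
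\begin{equation}\label{eq:cond}
\text{$x$ is unconflicted,}\qquad g(v)\le\lambda,\qquad\text{$y$ is eligible for $x$.}
\end{equation}
While \eqref{eq:cond} holds, trials occur at rate $\frac\Delta qr(x)$. Let
$\pi=\pi_{xy}$ be the measure given by
$\pi(Z):=\E\sum_{\text{trials}}Z(\sigma_t)$. Its mass is the expected number of
trials, so $|\pi|\le2\Theta$.

By \eqref{eq:g}, \eqref{eq:Q1} and \eqref{eq:Q2}, the parts of $\avg{r(x)}$ lost
through the three conditions in \eqref{eq:cond} are at most, respectively,
\begin{align*}
\avg{a(x)h(x)}&\le32A\,P(a\bg)(v),\\
\avg{r(x)}\,g(v)/\lambda&\le4A\,\big(h\bg+(Ph)\bg\big)(v),\\
\frac1{|\cQ|}\sum_{x\in N(v)}h(x)\big(g(v)+g(x)+1\big)
&\le16A\,\big((Ph)\bg+P(h\bg)+Ph/\Delta\big)(v).
\end{align*}
Integrating the second inequality in \eqref{eq:transfer} gives
$\E\int((Ph)\bg)(v)\le PD(v)+5D(v)+2\Theta/\Delta\le C\omega$. Hence each of the
three losses has expected integral at most $CA\omega$. With \eqref{eq:Q3},
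\begin{equation}\label{eq:many}
\avg{|\pi|}\ge\Theta/8-CA\omega .
\end{equation}

\medskip\noindent\emph{Step 3: few trials succeed.}
Consider a trial at time $t$. Let $c$ be the color of $y$, and let $t'$ be the
next ring of $x$. An \emph{attack} is a recoloring of a neighbor of $x$ or $y$
with color $c$. The trial is \emph{promising} if $t'\le t+1$, the clock of $w$
does not ring in $(t,t']$, the ring at $t'$ carries the color $c$, and there is
no attack in $(t,t']$. In that case $x$ is conflicted during $[t,t')$ and takes
color $c$ at time $t'$, when it has at most one neighbor of color $c$.

A promising trial \emph{succeeds} if this neighbor, should it exist, rings before
$x$ rings again, and there is no attack in $(t',t'+\tau]$. Then $y$ is not
recolored in $[t,t'+\tau]$, and $x$ is not recolored in $(t',t'+\tau]$.

Among the trials that start in an interval of length $\tau$, taken over all pairs
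in $\cQ$, at most $4\lambda$ succeed. To see this, note first that their vertices
$x$ are distinct. Indeed, simultaneous trials with the same $x$ need different
colors at time $t'$, and a later trial with the same $x$ would be an attack on
the earlier one. Let $t^*$ be the last starting time of a successful trial in the
interval, and look at the coloring just before $t^*$, in which
$g(v)\le\lambda$. There are three kinds of successful trials.
\begin{itemize}
\item If $t'<t^*$, then $x$ has the same color as a vertex of $N(v)$ that
received it earlier. There are at most $s(v)\le\lambda$ such vertices $x$.
\item If $t<t^*<t'$, then $x$ is conflicted. There are at most
$\Delta h(v)\le\lambda$ such vertices.
\item The vertices $x$ with $t=t^*$ all have the same color, so there are at most
$s(v)+1\le2\lambda$ of them.
\end{itemize}
Altogether, at most $4k\lambda$ trials succeed.

\medskip\noindent\emph{Step 4: the chance of success.}
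Fix $(x,y)\in\cQ$ and condition on the history up to a trial. With probability
$(1-e^{-2})/2>0.4$, the vertex $x$ rings before $w$ and within time $1$. By
Claim~\ref{cl:psi}(ii), the expected number of attacks in $(t,t+1]$ is at most
$4\Psi(x)+4\Psi(y)$, evaluated at $\sigma_t$. The color carried by the ring at
$t'$ is independent of $t'$ and of everything before it. So the measure
$\pi'(Z):=\E\sum_{\text{promising trials}}Z(\sigma_{t'})$ satisfies
\[
\frac{0.4\,|\pi|-4\pi\big(\Psi(x)+\Psi(y)\big)}{q}\le|\pi'|\le\frac{|\pi|}{q}.
\]
Since $x$ rings at rate one, the expected sum of $\Psi(z)$ over the moments just
before its rings in $(t,t+1]$ equals the expected integral of $\Psi(z)$ over this
interval. In a promising trial, the recoloring at $t'$ creates at most one
monochromatic edge. Claim~\ref{cl:psi}(i) and (ii) therefore give, for every $z$,
\[
\pi'(\Psi(z))\le\frac2q\Big(\pi(\Psi(z))+\frac{|\pi|}{\beta\Delta}\Big).
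\]
After a promising trial, the required order of rings has probability at least
$1/2$, and attacks occur at rate at most $2(h(x)+h(y))$. By the strong Markov
property and Claim~\ref{cl:psi}(iii), the expected number of successful trials
for $(x,y)$ is at least
\[
\frac{|\pi'|}2-2\Big(\frac{|\pi'|}{8}+\pi'\big(\Psi(x)+\Psi(y)\big)
+4\beta A\max_z\pi'(\Psi(z))\Big)\ge\frac{0.1\,|\pi|-C\,\mathrm{err}(x,y)}{q},
\]
where, using $|\pi|/\Delta\le2\omega$ and $\beta A\le1$,
\[
\mathrm{err}(x,y):=\pi\big(\Psi(x)+\Psi(y)\big)+\beta A\max_z\pi(\Psi(z))+\omega/\beta .
\]

\medskip\noindent\emph{Step 5: the error term.}
The recoloring of $w$ in a trial creates at most $g(w)+1$ monochromatic edges. By
Claim~\ref{cl:psi}(i),
\[
\pi(\Psi(z))\le2\,\E\!\int\Big[r(x)\Psi(z)+\frac2\beta\Big(\frac1\Delta
\sum_{w\in W(x)}a(w)\bg(w)+\frac{r(x)}\Delta\Big)\Big].
\]
We have $\Psi=Rh+RPb$ and $R\le I+RP$. With $r(x)h\le(r(x)^2+h^2)/2$ and
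$r(x)\le1$ this gives
\[
r(x)\Psi(z)\le r(x)^2/\beta+h(z)^2+RP(h^2+b)(z).
\]
The expected integral of the last term is at most $RPD(z)$. By \eqref{eq:D} and
$R(P-I)=\beta R-I$,
\[
RPD\le30\,(\omega/\beta+\beta RF-F)\le30\,(\omega/\beta+u).
\]
Put $\kappa(x):=\omega+\E\int r(x)^2+\frac1\Delta\sum_{w\in W(x)}D(w)$. We have
shown that
\[
\pi(\Psi(z))\le C\Big(\frac{\kappa(x)}\beta+\E\!\int h(z)^2+u(z)\Big)
\qquad\text{for all }z .
\]
By \eqref{eq:Q2} and the choice of $v$, we have $\avg{\kappa(x)}\le C\omega$. For
every $z$, the last two terms add up to at most $F(z)+u(z)=\Theta$. For $z=x$ and
$z=y$, their average over $\cQ$ is at most $32A(PD+Pu)(v)\le CA\omega$ by
\eqref{eq:Q1}. Hence $\avg{\mathrm{err}(x,y)}\le C(\omega/\beta+\beta A\Theta)$.

Comparing Steps 3 and 4, and using $|\cQ|/q\ge\zeta/16$, we obtain
\[
0.1\avg{|\pi|}\le64k\lambda/\zeta+C(\omega/\beta+\beta A\Theta).
\]
Together with \eqref{eq:many} this proves \eqref{eq:goal}.
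\end{proof}

Claim~\ref{cl:key} lets us double $\tau$, but it multiplies $A$ by $C_1$. We win
this factor back by using the claim twice. The first application, on a short time
scale, lowers the density before the second one starts.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose absolute constants $k$, $\eta$ and $\eps$, in this order. Put
$\lambda:=\eta\zeta$, $A_0:=\Delta/\lambda$ and $A:=2C_1A_0$. Since
$\zeta\ge1/\eps$ and $A\gamma\le4C_1\eps/\eta$, the numerical conditions of
Claim~\ref{cl:key} hold for both $A_0$ and $A$ once $\eta\le1/2$ and $\eps$ is
small enough.

By \eqref{eq:apriori}, the density at time $t$ is at most $e^{2\gamma t}\rho$. As
$\gamma A_0\le1/2$, the process is $(A_0/2,A_0)$-tame. Apply Claim~\ref{cl:key}
and Claim~\ref{cl:max}(i) with $T=kA_0/2$. For an independent uniform time
$S\in[0,T]$, they show that
\[
\E\int_0^Sh\,dt\le C_1(k\eta+A_0\rho)
\]
and that $\sigma_S$ has density at most $C_2(\eta/A_0+\rho/k)$, where $C_2$ is an
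absolute constant.

Suppose now that the process is $(\tau,A)$-tame. Applying Claim~\ref{cl:key} to
the interval $[S,S+2\tau]$ gives
\begin{align*}
\E\int_0^{2\tau}h\,dt
&\le C_1(k\eta+A_0\rho)+C_1\big(2\eta+AC_2(\eta/A_0+\rho/k)\big)\\
&=C_1(k+2+2C_1C_2)\,\eta+\Big(\frac12+\frac{C_1C_2}k\Big)A\rho .
\end{align*}
Take $k:=\lceil2C_1C_2\rceil$, and take $\eta$ so small that the first term is at
most $1/16$. Then the process is $(2\tau,A)$-tame. Starting from $\tau=A_0/2$, we
conclude that it is $(\tau,A)$-tame for all $\tau$. In particular,
$\E\int_0^\infty h\,dt=O(1)$ whenever the density is at most $\zeta/\Delta$.

Next let $\E\,d(\sigma_0)\le3$, as is the case for a random initial coloring.
After $O(\log(\Delta/\zeta))$ applications of Claim~\ref{cl:halve}, the density
is at most $\zeta/\Delta$. So $F=O(\log(\Delta/\zeta))$ for every horizon. The
first inequality in \eqref{eq:D} gives $f\le2\,\E\,d(\sigma_0)+3F$, which is the
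required bound. As the number of recolorings is almost surely finite, the process
ends in a proper coloring.

Finally, \eqref{eq:Ld} implies $Ld\le4-2d$. Thus from an arbitrary coloring we
have $\E\,d\le3$ at time $\frac12\ln\Delta$. Until then each clock rings
$\frac12\ln\Delta$ times in expectation, and afterwards the previous paragraph
applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:brooks}}\label{sec:brooks}

Let $q=\Delta$. We keep the continuous time process and the vectors $a,b,d,s$.
There may now be too few non-edges for the previous argument, but conflicts no
longer multiply on average. Let
\[
K:=\sum_va(v)\qquad\text{and}\qquad J:=\frac1\Delta\sum_va(v)\big(\Delta-\deg(v)+s(v)\big).
\]
So $K$ is the rate of all recolorings, and $J$ is the rate of those in which a
vertex picks a color missing from its neighborhood. Summing \eqref{eq:Ld} and
\eqref{eq:Lb}, and using $a(\Delta h-1)\ge0$, gives $L\sum_v(d-b/3)(v)\le-J/3$.
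Hence
\begin{equation}\label{eq:J}
\E\int_0^\infty J\,dt\le3n\Delta .
\end{equation}
Every other recoloring leaves the vertex conflicted, so it is undone at the same
rate at which it is done. Such moves can only raise the entropy of $\sigma_t$. We
show that they raise it substantially unless $J$ is large.

We use the idea of moving an uncolored vertex through the
graph~\cite{ps}. A \emph{hole at $v$} is a coloring $\eta$ of $V\setminus\{v\}$.
We write $\eta c$ for its extension by the color $c$. The color $c$ is
\emph{blocked} if it occurs on $N(v)$, and $\eta$ is \emph{tight} if all $\Delta$
colors are blocked. \emph{Sliding} the hole to $x\in N(v)$ means giving $v$ the
color of $x$ and uncoloring $x$. This is a bijection between the holes at $v$ and
the holes at $x$, and sliding back is its inverse.

A \emph{gadget} is an induced subgraph that is an even cycle with at most one
chord. A connected graph is a \emph{Gallai tree} if each of its blocks is
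complete or an odd cycle. We need two classical facts.

\begin{theorem}[Rubin~\cite{ert}]\label{thm:rubin}
Every $2$-connected graph that is neither complete nor an odd cycle contains a
gadget.
\end{theorem}

\begin{theorem}[Gallai~\cite{gallai}]\label{thm:gallai}
For $\Delta\ge3$, a Gallai tree of maximum degree at most $\Delta$, other than
$K_{\Delta+1}$, has average degree at most $\Delta-1+2/\Delta$.
\end{theorem}

A hole cannot stay tight on a gadget.

\begin{claim}\label{cl:gadget}
If a hole is slid $4m$ times in one direction along the cycle of a gadget of
length $m$, then one of the holes encountered is not tight.
\end{claim}
\begin{proof}
Suppose all are tight, and let $c_0,c_1,\dots$ be the colors moved by the slides.
This sequence has period $m-1$. After $j\ge1$ slides, the two cycle neighbors of
the hole have the colors $c_{j-1}\ne c_j$. If the hole is not on the chord, then
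its other neighbors never change color, so the set $\{c_{j-1},c_j\}$ is the same
one round later. That is,
\[
\{c_{j-1},c_j\}=\{c_{j+m-1},c_{j+m}\}=\{c_j,c_{j+1}\},
\]
and hence $c_{j+1}=c_{j-1}$. For $1\le i\le m-1$, the indices $i$, $i+(m-1)$ and
$i+2(m-1)$ give three different positions on the cycle, so one of them avoids the
chord. By periodicity, $c_{i+1}=c_{i-1}$. As $m$ is even, $c_0=c_m=c_1$, a
contradiction.
\end{proof}

Away from small gadgets the graph expands. A related fact underlies distributed
algorithms for Brooks' theorem~\cite{ghkm}. Put $r:=\lceil13\Delta\ln n\rceil$,
and call a gadget \emph{small} if it has at most $4r+2$ vertices. We write
$\partial S$ for the set of edges of $G$ leaving $S$.

\begin{claim}\label{cl:expand}
If all vertices of $S$ have degree $\Delta$ in $G$, and $G[S]$ contains no small
gadget, then $|\partial S|\ge|S|/6$.
\end{claim}
\begin{proof}
Grow a ball $B$ in the remaining part of $G[S]$ until at most $|B|/12$ edges join
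it to the rest of that part. Remove it and repeat. Every unsuccessful radius
enlarges the ball by a factor of at least $1+1/(12\Delta)$, so all radii are at
most $r$.

Each $G[B]$ is a Gallai tree. To see this, fix a breadth-first search tree from
its center. The fundamental cycles have at most $2r+1$ vertices. A block with a
single fundamental cycle is that cycle, and it is odd since it is not a gadget.
In a block with several fundamental cycles, any two are linked by a chain of
fundamental cycles in which consecutive ones share an edge. Two cycles sharing an
edge induce a $2$-connected graph that is not a cycle. By
Theorem~\ref{thm:rubin}, for two fundamental cycles this graph is complete.
Finally, two cliques sharing an edge span a clique, because $K_4$ minus an edge
is a small gadget. So the block is complete.

Theorem~\ref{thm:gallai} gives $|\partial B|\ge(1-2/\Delta)|B|\ge|B|/3$. Summing
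over the balls, we get $|S|/3\le|\partial S|+2|S|/12$.
\end{proof}

For a function $\psi$ on holes, let $\cE(\psi)$ be the sum of
$(\psi(\eta)-\psi(\eta'))^2$ over all unordered pairs of holes related by a
slide.

\begin{claim}\label{cl:poincare}
If $\psi$ vanishes on all holes that are not tight, then
$\sum_\eta\psi(\eta)^2\le C\Delta^4(\ln n)^2\,\cE(\psi)$.
\end{claim}
\begin{proof}
Let $\varphi(v)$ be the Euclidean norm of $\psi$ restricted to the holes at $v$.
As slides are bijections, the triangle inequality gives
$\sum_{vx\in E}(\varphi(v)-\varphi(x))^2\le\cE(\psi)$.

Take a maximal family of disjoint small gadgets. Let $Z$ consist of their
vertices and of all vertices of degree less than $\Delta$. On the latter,
$\varphi=0$. Consider a hole $\eta$ at a vertex $v$ of a gadget of length $m$. By
Claim~\ref{cl:gadget} and Cauchy--Schwarz, $\psi(\eta)^2$ is at most $4m$ times
the sum of the squared increments of $\psi$ along the $4m$ slides. Summing over
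the holes at $v$ uses each slide along the cycle four times. Summing also over
$v$ and over the gadgets gives
\[
\sum_{v\in Z}\varphi(v)^2\le16(4r+2)^2\,\cE(\psi).
\]
Let $\tilde\varphi$ equal $\varphi$ outside $Z$ and $0$ on $Z$. Applying
Claim~\ref{cl:expand} to the level sets of $\tilde\varphi^2$, as in the proof of
Cheeger's inequality, we obtain
\[
\frac16\sum_v\tilde\varphi(v)^2\le\sum_{vx\in E}\big|\tilde\varphi(v)^2-\tilde\varphi(x)^2\big|
\le\Big(2\Delta\sum_v\tilde\varphi(v)^2\Big)^{1/2}
\Big(\sum_{vx\in E}\big(\tilde\varphi(v)-\tilde\varphi(x)\big)^2\Big)^{1/2}.
\]
The last sum is at most $2\cE(\psi)+4\Delta\sum_{v\in Z}\varphi(v)^2$. Hence
$\sum_v\varphi(v)^2\le C\Delta^2r^2\cE(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brooks}]
Replace the initial distribution by its average with the uniform one. This lowers
expectations by at most a factor of two, and it makes the law $p=p_t$ of
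$\sigma_t$ strictly positive. The entropy $H\in[0,n\ln\Delta]$ of $p$ satisfies
\[
\frac{dH}{dt}=\frac1\Delta\sum_\eta\ \sum_{c\text{ blocked}}\ \sum_{c'}p(\eta c)\ln\frac{p(\eta c)}{p(\eta c')} .
\]
Fix $T\ge2$. If $c'$ is blocked, we pair the term with its reverse and use
$(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$. If $c'$ is not blocked, we use
$x\ln(x/y)\ge-x\ln T-y/T$. Since $\sum_\eta\sum_{c'}p(\eta c')=n$, this gives
\[
\frac{dH}{dt}\ge4\mathcal I-(\ln T)\,\E J-\frac nT,\qquad\text{where}\quad
\mathcal I:=\frac1\Delta\sum_{\eta\text{ tight}}\ \sum_{c<c'}\Big(\sqrt{p(\eta c)}-\sqrt{p(\eta c')}\Big)^2 .
\]
With \eqref{eq:J} we get $\int_0^T\mathcal I\,dt\le Cn\Delta\ln T$.

Let $\psi(\eta):=(\frac1\Delta\sum_cp(\eta c))^{1/2}$ if $\eta$ is tight, and
$\psi(\eta):=0$ otherwise. The sum of $p(\eta c)$ over non-tight $\eta$ and
blocked $c$ is at most $\Delta\,\E J$. Therefore
\[
\E K\le\Delta\sum_\eta\psi(\eta)^2+\Delta\,\E J .
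\]
Two holes $\eta,\eta'$ related by a slide have a common extension $\sigma$ in
which the edge of the slide is monochromatic, and
\[
(\psi(\eta)-\psi(\eta'))^2\le2\big(\psi(\eta)-\sqrt{p(\sigma)}\big)^2+2\big(\psi(\eta')-\sqrt{p(\sigma)}\big)^2 .
\]
We collect these terms by hole. A non-tight hole has at most $\Delta$ slides, so
these holes contribute at most $2\Delta^2\,\E J$ in total. A tight hole $\eta$
has one slide for each color. Write $x_c:=\sqrt{p(\eta c)}$, and let $\bar x$ be
the mean of the $x_c$. Since $\psi(\eta)\ge\bar x\ge0$, we have
$\Delta(\psi(\eta)-\bar x)^2\le\Delta(\psi(\eta)^2-\bar x^2)=\sum_c(x_c-\bar x)^2$,
and so
\[
\sum_c(\psi(\eta)-x_c)^2\le2\sum_c(x_c-\bar x)^2=\frac2\Delta\sum_{c<c'}(x_c-x_{c'})^2 .
\]
Thus $\cE(\psi)\le4\mathcal I+2\Delta^2\,\E J$. By Claim~\ref{cl:poincare} and
\eqref{eq:J},
\[
\E\int_0^TK\,dt\le Cn\Delta^8(\ln n)^2\ln T
\]
from every initial coloring. As $K\ge1$ until the coloring is proper, the process
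ends by time $T$ with probability at least $1/2$ when $T$ is a large enough fixed
power of $n$. Repeating the argument on consecutive intervals of length $T$
proves the theorem.
\end{proof}

\section{A lower bound for smaller palettes}\label{sec:lower}

It remains to show that $O(\zeta)$ is the limit. The reason is that repeated
colors are destroyed at a rate proportional to their number, so they cannot
accumulate.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Every neighborhood of $G$ contains $nr/2-r^2\ge r\Delta/4$ non-edges, so $G$ is
$(r/4)$-sparse. Independent sets of $G$ have at most two vertices, and the
complement has a perfect matching. So the chromatic number is $n/2$.

Put $k:=n-q\ge80r$. We work in discrete time and assign the initial colors one by
one. Call a vertex \emph{tagged} if, when it last received a color, that color
was held by one of its $r$ non-neighbors. Let $U$ and $W$ be the numbers of
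unconflicted and conflicted tagged vertices, and let $Z:=U+\frac34W$. A color
class contains at most two unconflicted vertices, and if it contains two, then
the one colored later is tagged. So the number of conflicted vertices is
$K\ge k-U$. As long as $Z<k/2$, we have $K>k/2\ge2r$ and the algorithm is still
running.

Consider a step from such a state. Let $X^+$ be the indicator that the chosen
vertex is tagged afterwards, plus $\frac14$ for each other tagged vertex that
becomes unconflicted. Let $X^-$ be $\frac34$ times the indicator that it was
tagged before, plus $\frac14$ for each other tagged vertex that becomes
conflicted. Then $Z$ changes by at most $X:=X^+-X^-$, and $0\le X^\pm\le3/2$.

Another vertex becomes unconflicted only if its unique neighbor of the same color
is chosen. An unconflicted vertex becomes conflicted with probability at least
$(K-r)/(Kq)\ge1/(2q)$. Hence
\[
\E X^+\le\frac rq+\frac W{4K},\qquad \E X^-\ge\frac{3W}{4K}+\frac U{8q}.
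\]
Using $e^y\le1+y+y^2$ for $|y|\le1$, as well as $X^2\le\frac32(X^++X^-)$ and
$K\le2q$, we get
\[
\E\,e^{X/5}-1\le\frac{1.3\,\E X^+-0.7\,\E X^-}{5}\le\frac{1.3\,r-0.08\,Z}{5q}.
\]
This is negative if $Z\ge17r$. If $Z<17r$, then $e^{Z/5}\le e^{4r}$ after the
step. Initially, each vertex is tagged with conditional probability at most
$r/q$, so $\E\,e^{Z/5}\le e^r$.

Stop the process once $Z\ge k/2$. After $t$ steps we then have
$\E\,e^{Z/5}\le(t+1)e^{4r}$. By Markov's inequality, the algorithm finishes
within $t$ steps with probability at most
$(t+1)e^{4r-k/10}\le(t+1)e^{-k/20}$, and the theorem follows.
\end{proof}

\end{document}
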